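\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of the $n^{3/17}$ Lower Bound for Additive Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bodwin, Hoppenworth,
Vassilevska Williams, Wein, and Xu [ICALP '24] that spanners with $O(n)$ edges
can be forced to have additive error $\Omega(n^{3/17})$. We keep their
framework and replace its two difficult parts. The inner graph becomes a union
of straight segments joined to their terminals by plain paths. The amortized
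analysis of the product graph gives way to a count of wrong steps in the outer
graph. As a further application, we raise the lower bound to $n^{3/16-o(1)}$.
\end{abstract}

\section{Introduction}

How much of the distance information in a graph survives if we may keep only a
constant number of edges per node? Multiplicatively, the answer is known:
distances can be kept within a factor $O(\log n)$, and no better
\cite{ADDJS93}. The additive version of the question is still open.

\begin{definition}[Additive Spanners]
Let $G$ be an undirected, unweighted graph. A spanning subgraph $H$ is a
\emph{spanner with additive error at most $\beta$} if
$\dist_H(s,t)\le\dist_G(s,t)+\beta$ for all nodes $s,t$.
\end{definition}

With $O(n)$ edges, error $O(n^{0.403})$ can always be achieved \cite{TZ23}.
Table~\ref{tbl:history} lists the lower bounds. Our subject is the last of
them, due to Bodwin, Hoppenworth, Vassilevska Williams, Wein, and Xu.

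\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
Error & Source\\ \hline
$\Omega(\log n)$ & Woodruff \cite{Woo06}\\
$\Omega(n^{1/22})$ & Abboud, Bodwin \cite{AB17}\\
$\Omega(n^{1/11})$ & Huang, Pettie \cite{HP21}; Lu \cite{Lu19}\\
$\Omega(n^{2/21})$ & Lu, Vassilevska Williams, Wein, Xu \cite{LVWX22}\\
$\Omega(n^{1/7})$ & Bodwin, Hoppenworth \cite{BH22}\\
$\Omega(n^{3/17})$ & Bodwin, Hoppenworth, Vassilevska Williams, Wein, Xu
\cite{BHVWX24}\\ \hline
\end{tabular}
\caption{Earlier lower bounds for spanners with $O(n)$ edges.}
\label{tbl:history}
\end{table}

\begin{theorem}[Main Result; first proved in \cite{BHVWX24}]\label{thm:main}
For every constant $C\ge1$ there are $n$-node graphs, with $n$ arbitrarily
large, in which every spanner with at most $Cn$ edges has additive error
$\Omega_C(n^{3/17})$.
\end{theorem}

\subsection{Our Contribution}

We give a simpler proof of Theorem~\ref{thm:main}. It occupies
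Sections~\ref{sec:prelim}--\ref{sec:analysis} and uses no outside results.
Its only geometric ingredient is completing a square, which we do twice.

\subsection{Additional Results}

The simpler argument also makes it easy to change the outer graph. Doing so
gives a bound that, as far as we know, is new.

\begin{theorem}\label{thm:extra}
Theorem~\ref{thm:main} holds with error $\Omega_C(n^{3/16}/\log^{7/16}n)$.
\end{theorem}

This is proved in Appendix~\ref{app:extra}, which is not needed for
Theorem~\ref{thm:main}.

\section{Technical Overview}

\subsection{The framework we inherit}

We use the \emph{obstacle product} of Abboud and Bodwin \cite{AB17}. It starts
from an outer graph with many \emph{critical paths}, each a unique shortest
path with $k$ edges. Every edge is stretched to length $k$, and every node is
replaced by a dense inner graph. A sparse spanner must damage some critical
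path in $\Omega(k)$ of its inner graphs. Staying on that path then costs $+1$
at each damaged place, while leaving it costs an extra stretched edge.

The exponent $3/17$ comes from the following design of \cite{BHVWX24}. Critical
paths alternate between two edge vectors, as in Hesse \cite{Hes03}, and the
sums of these vectors lie on a paraboloid, an idea that \cite{BHVWX24} extract
from \cite{VXX24}. About $r^2$ critical paths then pass through a node of
degree about $r$. The inner graph is a hard instance for subset distance
preservers, after Coppersmith and Elkin \cite{CE06}, with about $r$ terminals
and $r^4$ nodes. Hence edges can be stretched to length $k\approx r^3$ without
losing density. The outer graph has about $k^3r^4$ nodes, so $n\approx r^{17}$.

We keep these parameters, and our outer graph is a minor variant of theirs. We
also keep two ideas of Bodwin and Hoppenworth \cite{BH22}: grouping edge
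vectors into well-separated \emph{stripes}, and measuring the progress of a
path by a linear function.

\subsection{What we do differently}

\paragraph{Analysis: counting wrong steps.}
The central difficulty is that a path leaving the critical path might recover
its extra length through shortcuts inside inner graphs. To exclude this,
\cite[Section 7]{BHVWX24} cuts paths of the product graph into five kinds of
moves and estimates the excess length of each kind. Some moves have negative
excess, so a charging scheme is needed, along with a separate argument for
paths that stay in one stripe.

We instead prove one fact about the outer graph alone: \emph{a walk that is $e$
edges longer than the critical path has only $O(e)$ steps that go backward or
leave the stripe}. Shortcuts can occur only next to such steps, and each saves
$O(r^2)$. The $e$ extra edges cost $\Omega(er^3)$, so the walk loses. The fact
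follows from a potential under which no step has negative slack.

\paragraph{Inner graph: stars in place of trees.}
The inner graph of \cite[Appendix A]{BHVWX24} is built from rectangles, bands,
band factors, and subdivided binary trees that connect terminals to lattice
segments. We give every relevant pair of terminals its own segment, in
arbitrary order, and attach it by two private paths. Because the segments are
nearly parallel, these paths can be long enough to create no shortcut, yet
short enough to keep the graph dense.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{0,\dots,m-1\}$, and $|P|$ for the number of edges of a path
$P$. Fix an integer $c\ge224C$, and let $r$ be a sufficiently large multiple of
$c$. Asymptotic notation may hide factors depending on $c$. Put
\[
B=c^4,\qquad R=2Br,\qquad g=r^2/c^2,\qquad L=(c+2)g .
\]
\begin{itemize}
\item The \emph{stripes} are the $B$ sets $2rb+[r]$ with $b\in[B]$, and their
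elements are \emph{labels}. There are $Br$ labels, all in $[R]$. Labels in
different stripes differ by more than $r$.
\item A \emph{matched pair} is an ordered pair $(x,y)$ of labels, possibly
equal, from the same stripe. There are $p=Br^2$ matched pairs.
\end{itemize}
Both the outer and the inner graph rest on the identity
\begin{equation}\label{eq:square}
2xu+(q-u^2)=(q+x^2)-(u-x)^2 .
\end{equation}

\section{Outer Graph $G_O$}\label{sec:outer}

Every edge of $G_O$ will have a label and an orientation. A walk may traverse
an edge either forward or backward.

\begin{lemma}[Properties of Outer Graph]\label{lem:outer}
Let $k\ge2$ and $N=k^3R^4$. There is a graph $G_O$ on $16N$ nodes, each with at
most $Br$ outgoing edges, and a set $\Pi$ of $Np$ \emph{critical paths}, such
that every $\pi\in\Pi$ has the following properties.
\begin{enumerate}
\item The path $\pi=(v_0,\dots,v_k)$ takes $k$ forward steps, labeled
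$x,y,x,y,\dots$ for a matched pair $(x,y)$.
\item For each fixed $i$ with $0<i<k$, the node $v_i$ and the labels of the
steps entering and leaving it determine $\pi$.
\item Call a step \emph{bad} if it is backward or its label is outside the
stripe of $x$ and $y$. Every walk from $v_0$ to $v_k$ other than $\pi$ has
$k+e$ steps for some $e\ge1$, and at most $8B^2e$ of them are bad.
\end{enumerate}
\end{lemma}

\subsection{Construction of $G_O$}

\paragraph{Nodes.} The nodes are the pairs $(\sigma,z)$ with \emph{side}
$\sigma\in\{0,1\}$ and $z\in[2kR]\times[2kR]\times[2kR^2]$.

\paragraph{Edges.} For each label $u$ we include the following edges with label
$u$, whenever both ends exist:
\[
(0,z)\to\bigl(1,\;z+(u,0,R^2-u^2)\bigr),\qquad
(1,z)\to\bigl(0,\;z+(0,u,R^2-u^2)\bigr).
\]

\paragraph{Critical Paths.} For each $z\in[kR]\times[kR]\times[kR^2]$ and each
matched pair $(x,y)$, start at $(0,z)$ and take $k$ forward steps labeled
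$x,y,x,y,\dots$. Each step adds a nonnegative vector that is at most
$(R,R,R^2)$, so all these steps exist.

\subsection{Properties of $G_O$}

\begin{proof}[Proof of Lemma~\ref{lem:outer}]
The counts and Property 1 hold by construction. For Property 2, the two labels
and the parity of $i$ give $(x,y)$, and we can then retrace $\pi$ from $v_i$.

For Property 3, define
\[
\Phi(\sigma,z)=2xz_1+2yz_2+z_3+\sigma\cdot\frac{y^2-x^2}{2},
\qquad h=R^2+\frac{x^2+y^2}{2},
\]
so that $R^2\le h\le2R^2$. By \eqref{eq:square}, a forward step with label $u$
increases $\Phi$ by
\[
h-(u-x)^2\ \text{ if it leaves side $0$},\qquad
h-(u-y)^2\ \text{ if it leaves side $1$}.
\]
These amounts are positive, so a backward step decreases $\Phi$. Define the
\emph{slack} of a step as $h$ minus the change in $\Phi$. Every step has
nonnegative slack, and every bad step has slack at least $r^2$. The steps of
slack zero are exactly the forward steps labeled $x$ from side $0$ and $y$ from
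side $1$.

In particular $\Phi(v_k)-\Phi(v_0)=kh$. A walk from $v_0$ to $v_k$ with $k+e$
steps therefore has total slack $eh$. Thus $e\ge0$, and $e=0$ forces the walk
to be $\pi$. The number of bad steps is at most $eh/r^2\le8B^2e$.
\end{proof}

\section{Spanner Lower Bound Construction}\label{sec:construction}

\subsection{Inner Graph $G_I$}

\begin{lemma}[Properties of Inner Graph]\label{lem:inner}
There is a graph $G_I$ on at most $6pg$ nodes, with \emph{terminals} $s_x,t_x$
for every label $x$, that has the following properties.
\begin{enumerate}
\item For each matched pair $(x,y)$ there is a unique shortest path from $s_x$
to $t_y$, and its length is $L$. We call it the \emph{route} of $(x,y)$.
\item The $p$ routes are pairwise edge-disjoint.
\end{enumerate}
\end{lemma}

\paragraph{Segments.} Let $\ell=cg=r^2/c$, and let $\vec d_w=(w,c^3-w^2)$ for
$w\in[c]$. Index the $c^4$ stripes by the pairs $(w,a)\in[c]\times[c^3]$, and
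index the matched pairs of each stripe by $j\in[r^2]$, both arbitrarily. The
\emph{segment} of pair $j$ of stripe $(w,a)$ is the path through the lattice
points
\[
(j,\;a-2wj)+i\,\vec d_w,\qquad i=0,1,\dots,\ell .
\]

\paragraph{Legs.} The terminals are new nodes. For each matched pair $(x,y)$,
join $s_x$ to the first point of its segment, and $t_y$ to the last point, by
paths of length $g$ with new interior nodes. We call these paths \emph{legs}.

The graph $G_I$ is the union of all segments and legs, where equal lattice
points are the same node. The route of $(x,y)$ consists of its segment and its
two legs, and has length $\ell+2g=L$.

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
\emph{Size.} On any segment, the first coordinate lies in $[2r^2]$. The second
lies strictly between $-2cr^2=-2c^3g$ and $(\ell+1)c^3=c^4g+c^3$, so it takes
at most $2Bg$ values. This gives at most $4pg$ lattice points. The $2p$ legs
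add at most $2pg$ nodes, terminals included.

\emph{Disjointness.} Fix $w$, and put $f(z)=2wz_1+z_2$ and $h=c^3+w^2$. At
point $i$ of segment $j$ of stripe $(w,a)$ we have $f=a+ih$. Since $0\le a<h$,
the point determines $a$ and $i$, and then $j$. So segments with the same $w$
share no node. Segments with different $w$ are not parallel and share no edge,
and legs are private.

\emph{Unique shortest paths.} Let $(x,y)$ be a matched pair of stripe $(w,a)$,
with $f$ and $h$ as above. A simple path from $s_x$ to $t_y$ begins with a leg
and ends with a leg. Its middle part goes from a lattice point with $f=a$ to
one with $f=a+\ell h$, and consists of pieces of two kinds.
\begin{itemize}
\item A lattice edge $\pm\vec d_{w'}$. By \eqref{eq:square} it changes $f$ by
$\pm\bigl(h-(w'-w)^2\bigr)$. As $(w'-w)^2<h$, this is at most $h$, with
equality only for $+\vec d_w$.
\item Two legs meeting at a terminal, say of stripe $(w',a')$. Their lattice
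ends differ by $\delta\cdot(1,-2w')$ with $|\delta|<r^2$. So these $2g$ edges
change $f$ by $2\delta(w-w')<2cr^2=2gc^3\le2gh$.
\end{itemize}
Hence the middle part has at least $\ell$ edges. If it has exactly $\ell$, then
every step is $+\vec d_w$, so it is a segment of stripe $(w,a)$. The only such
segment joined to both $s_x$ and $t_y$ is that of $(x,y)$.
\end{proof}

\subsection{Obstacle Product Graph $G$}

Take $G_O$ with $k=rg$. Replace each node $v$ by a copy $G_I^v$ of $G_I$.
Replace each edge $v\to v'$ with label $u$ by a new path of length $k$, called
a \emph{connector}, from $t_u$ in $G_I^v$ to $s_u$ in $G_I^{v'}$. The result is
an undirected, unweighted graph $G$. Since $Br\cdot k=pg$, its number of nodes
is
\begin{equation}\label{eq:size}
n\le16N(6pg+Br\cdot k)=112\,|\Pi|\,g=112\,k^3R^4pg=O(r^{17}).
\end{equation}

Let $\pi=(v_0,\dots,v_k)$ be a critical path with labels $u_1,\dots,u_k$. For
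$0<i<k$, the \emph{$i$th route of $\pi$} is the route of $(u_i,u_{i+1})$ in
$G_I^{v_i}$. The $k$ connectors and $k-1$ routes of $\pi$ form a path in $G$,
the \emph{lift} of $\pi$, of length
\[
D=k^2+(k-1)L .
\]

\section{Spanner Lower Bound Analysis}\label{sec:analysis}

Let $H$ be a spanning subgraph of $G$ with at most $Cn$ edges. A route in a
copy of $G_I$ is \emph{intact} if $H$ contains all its edges, and
\emph{damaged} otherwise.

\begin{claim}\label{clm:damaged}
Some critical path has at least $(k-1)/2$ damaged routes.
\end{claim}

\begin{proof}
Routes are edge-disjoint and have length $L>cg$. By \eqref{eq:size}, at most
$Cn/L\le112C|\Pi|/c\le|\Pi|/2$ of them are intact. For each $i$, distinct
critical paths have distinct $i$th routes, by Property 2 of
Lemma~\ref{lem:outer}. So the $i$th route of a uniformly random critical path
is damaged with probability at least $1/2$. Now sum over $i$.
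\end{proof}

Fix such a path $\pi=(v_0,\dots,v_k)$, and let $s,t$ be the ends of its lift.

\begin{claim}\label{clm:long}
Every simple path $P$ from $s$ to $t$ in $H$ has $|P|\ge D+(k-1)/2$.
\end{claim}

\begin{proof}
The connectors used by $P$ form a walk from $v_0$ to $v_k$ in $G_O$. Between
two consecutive connectors, $P$ stays in one copy of $G_I$. We call this part
of $P$ a \emph{crossing}.

Suppose the walk is $\pi$. Then the $i$th crossing has the same ends as the
$i$th route of $\pi$. By Lemma~\ref{lem:inner} it has length at least $L$, and
at least $L+1$ if that route is damaged. So $|P|\ge D+(k-1)/2$.

Otherwise, by Lemma~\ref{lem:outer}, the walk has $k+e$ steps with $e\ge1$, and
at most $16B^2e$ crossings are next to a bad step. Every other crossing goes
from some $s_u$ to some $t_{u'}$ with $u,u'$ in the stripe of $\pi$, and so has
length at least $L$. Therefore
\[
|P|\ge(k+e)k+(k-1-16B^2e)L=D+e\,(k-16B^2L)\ge D+k/2 .
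\]
The last step holds for large $r$, because $k/L=r/(c+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lift gives $\dist_G(s,t)\le D$. By Claim~\ref{clm:long}, $H$ has additive
error at least $(k-1)/2=\Omega(r^3)$, which is $\Omega(n^{3/17})$ by
\eqref{eq:size}. Letting $r$ grow gives arbitrarily large $n$.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:extra}}\label{app:extra}

We keep $G_I$ and change the outer graph. The term $u^2$ is now paid as length,
and the third coordinate records it only modulo $r$. The connections between
inner graphs become longer, so we let them share their edges in binary trees.
Trees with geometrically growing edges also appear, inside the inner graph, in
\cite[Appendix A]{BHVWX24}, which follows \cite{CE06}.

Take $c$ and $r$ to be powers of two, so that $R=2^d$ for an integer $d$. Put
\[
\lambda=\Bigl\lfloor\frac{g}{16Bd}\Bigr\rfloor,\qquad
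k=\lambda r=\Theta(r^3/\log r),\qquad K=2\lambda R(R-1).
\]

\subsection{Construction}

\begin{claim}\label{clm:tree}
There is a rooted tree $T$ on at most $pg$ nodes, with leaves indexed by $[R]$,
in which leaf $u$ has depth $K+\lambda u^2$ and leaves $u,u'$ are at distance
at least $4\lambda R|u-u'|$.
\end{claim}

\begin{proof}
Start from the binary tree of dyadic subintervals of $[R]$. If an interval has
size $2^j$ and least element $a$, and its parent has least element $a'$, join
the two by a path of length $2\lambda R2^j+\lambda(a^2-a'^2)$. The depths
telescope to the stated values. Since $0\le a^2-a'^2<2R\cdot2^j$, each level
has fewer than $4\lambda R^2$ edges, and $4\lambda R^2d\le pg$. If the lowest
common ancestor of $u$ and $u'$ has size $2^j$, their distance is at least
$4\lambda R(2^j-1)\ge4\lambda R|u-u'|$.
\end{proof}

\paragraph{Outer Graph.} There are layers $0,\dots,2k$, each a copy of
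$[4kR]\times[4kR]\times\mathbb Z_r$. An edge with label $u$ from layer $i$ to
layer $i+1$ adds $(u,0,u^2)$ if $\lfloor i/2\rfloor$ is even, and $(0,u,u^2)$
otherwise. We include every such edge whose ends exist. For each point of
$[2kR]\times[2kR]\times\mathbb Z_r$ in layer $0$ and each matched pair $(x,y)$,
the set $\Pi$ contains the path from that point to layer $2k$ with labels
$x,x,y,y,x,x,\dots$. Thus $|\Pi|=4k^2R^2rp$, and each layer has $4|\Pi|/p$
nodes.

\paragraph{Product.} Replace each node of an even layer by a copy of $G_I$.
Make each node of an odd layer, called a \emph{hub}, the common root of two
copies of $T$, its \emph{in-tree} and \emph{out-tree}. Replace the outer edges
by identifications, as follows. For an edge labeled $u$ from $v$ to a hub,
identify $t_u$ in $G_I^v$ with leaf $u$ of the in-tree. For an edge labeled $u$
from a hub to $v$, identify leaf $u$ of the out-tree with $s_u$ in $G_I^v$. No
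leaf or terminal is used twice. The resulting graph $G$ has
\[
n\le(k+1)\cdot\frac{4|\Pi|}{p}\cdot8pg=32(k+1)|\Pi|g=O(r^{16}/\log^3r).
\]

\subsection{Analysis}

Let $H\subseteq G$ have at most $Cn$ edges. The lift of a critical path uses
one route in each of the layers $2,4,\dots,2k-2$, and any one of these routes
determines the path. At most $Cn/L\le(k+1)|\Pi|/7\le(k-1)|\Pi|/2$ routes are
intact. So some $\pi\in\Pi$ has at least $(k-1)/2$ damaged routes. Let $(x,y)$
be its matched pair, and let $\tau_i\in\{x,y\}$ be its label between layers
$2i$ and $2i+2$. Let $s,t$ be the terminals at the ends of its lift, and let
$D$ be the length of the lift.

A simple path $P$ from $s$ to $t$ in $H$ consists of crossings of copies of
$G_I$ and of \emph{hops}, which are leaf-to-leaf paths in the two trees of one
hub. Give the copy at point $z$ of layer $2i$ the potential
\[
\Phi=2\lambda(xz_1+yz_2)+\sum_{j\in[i]}(2K-2\lambda\tau_j^2).
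\]
The \emph{slack} of a hop is its length minus the change in $\Phi$. Consider a
hop from leaf $u$ to leaf $u'$ at a hub in layer $2i+1$. By
Claim~\ref{clm:tree} we have the following.
\begin{itemize}
\item From in-tree to out-tree, the length is $2K+\lambda(u^2+u'^2)$ and $\Phi$
changes by $2\lambda\tau_i(u+u')+2K-2\lambda\tau_i^2\ge0$. The slack is
$\lambda(u-\tau_i)^2+\lambda(u'-\tau_i)^2$.
\item From out-tree to in-tree, $\Phi$ does not increase, so the slack is at
least $2K$.
\item Within one tree, $u\ne u'$ and $\Phi$ changes by at most
$2\lambda R|u-u'|$, so the slack is at least $2\lambda R$.
\end{itemize}
Call a hop \emph{bad} unless it is of the first kind with $u,u'$ in the stripe
of $\pi$. All slacks are nonnegative, and a bad hop has slack at least
$\lambda r=k$. The hops of the lift have slack zero. So if $P$ has total slack
$S$, its hops have total length $D-(k-1)L+S$.

Suppose $P$ has $b$ bad hops. It has at least $k$ hops in all, and a crossing
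between two hops that are not bad has length at least $L$. Hence
\[
|P|\ge D+S-2bL .
\]
If $b\ge1$, then $|P|\ge D+b(k-2L)\ge D+k/2$ for large $r$.

If $b=0$, then $P$ makes exactly $k$ hops, all of the first kind. Comparing
hop lengths shows that $S/\lambda$ is the sum of the squared labels of $P$
minus that of $\pi$. By the third coordinate, this difference is divisible by
$r$. So either $S\ge k$ and $|P|\ge D+k$, or $S=0$. In the latter case $P$ uses
the same hops as the lift, and pays at least $+1$ for each damaged route.

In every case $|P|\ge D+(k-1)/2$. The additive error of $H$ is therefore
$\Omega(r^3/\log r)$. Since $r\le n=O(r^{16}/\log^3r)$, this is
$\Omega(n^{3/16}/\log^{7/16}n)$. \qed

\end{document}
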